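\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newtheorem*{problem}{Problem}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title{Elimination of ramification for\\ potentially Abhyankar valuations}
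\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a complete algebraically closed non-archimedean field. We call a real-valued function field over $F$ potentially Abhyankar if it becomes Abhyankar after base change to the spherical completion of $F$. This class contains the Abhyankar valuations and all valuations on curves, is closed under subfields, finite extensions and tensor products, and contains immediate extensions of every transcendence degree over $\mathbb C_p$. We show that ramification can be eliminated for every field in this class. In the immediate case the field is henselian rational, and the corresponding point of a Berkovich space has a basis of neighbourhoods that are open polydiscs. There is no condition on the dimension, the characteristic or the residue characteristic. The proof uses the action of a unipotent group on the graded reduction of the base change. This solves Kuhlmann's problem on elimination of ramification for this class of valuations. We do not solve it for all valuations.
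\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be an algebraically closed field that is complete for a non-trivial non-archimedean absolute value. By a \textit{valued function field} we mean a finitely generated extension $K$ of $F$ with an absolute value extending that of $F$. Equivalently, this is a Zariski dense point in the Berkovich space of a variety over $F$. We write $K^\circ$ for the valuation ring, $\widetilde K$ for the residue field and $K^h$ for the henselization.

The field $K$ is \textit{inertially generated} if it has a transcendence basis $x$ over $F$ such that $K^h/F(x)^h$ is unramified. It is \textit{henselian rational} if $x$ can be chosen with $K^h=F(x)^h$. The following problem is due to Kuhlmann, who calls it elimination of ramification; see \cite{Kuh00}, \cite{Kuh19}.

\begin{problem}
Is every valued function field $K$ over $F$ inertially generated? In particular, is $K$ henselian rational when $K/F$ is immediate, that is, when $K$ and $F$ have the same value group and the same residue field?
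\end{problem}

This is a local form of the semistable reduction problem. For instance, if an immediate valuation is centred on a semistable model over $F^\circ$, then its centre is a smooth point, and \'etale coordinates at the centre show that $K$ is henselian rational. The problem is only difficult in positive residue characteristic, where a henselian field can have proper finite immediate extensions.

\subsection{Earlier results on elimination of ramification}

The \textit{transcendence defect} of $K/F$ is the non-negative integer
$$\trdeg_F K-\trdeg_{\widetilde F}\widetilde K-\dim_{\mathbb Q}\big((|K^\times|/|F^\times|)\otimes\mathbb Q\big),$$
and $K/F$ is \textit{Abhyankar} if this number is zero. There are two classical cases of the problem. The first is the Abhyankar case, which follows from the generalized stability theorem \cite{Kuh10} and leads to the uniformization theorem of Knaf and Kuhlmann \cite{KK}. The second is the case of transcendence degree one. It is equivalent to local semistable reduction for curves, and Kuhlmann \cite{Kuh19} and Temkin \cite{Tem10} prove it by analysing extensions of degree $p$.

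In higher dimension one can fibre by curves, but this costs a finite extension of $K$. Results of this kind include Temkin's inseparable local uniformization \cite{Tem13} and his altered local uniformization of Berkovich spaces \cite{Tem17}. Without extending the field, one can instead approximate valuation rings by complete intersections, as in the work of Popescu \cite{Pop}. Recently a proof of resolution of singularities in large characteristic was sketched in \cite{JS}, which also reports an anonymous formal proof in every positive characteristic. Those results are about varieties over a perfect field. The problem above asks for smoothness relative to $F^\circ$, possibly in mixed characteristic, and we do not use them.

\subsection{Motivation and main results}

Let $L$ be a spherical completion of $F$. A point of type 4 on a curve is difficult because it is an intersection of discs that contains no $F$-point. Over $L$, the same intersection is simply a closed disc. We carry this observation to higher dimension, treating all coordinates at once.

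For a valued field $K$ over $F$, the tensor norm on $K\otimes_FL$ is multiplicative. We denote the valued field of fractions by $K_L$, and we write $\gr$ for the graded reduction (Subsection \ref{sub:gr}). The first result needs no hypothesis on $K$.

\begin{propx}[Proposition \ref{prop:poly}]\label{A}
The ring $\gr(K\otimes_FL)$ is a filtered union of polynomial rings over $\gr K$, each in finitely many homogeneous variables.
\end{propx}

We say that a valued function field $K$ is \textit{potentially Abhyankar} if $K_L/L$ is Abhyankar. This includes both classical cases. It also includes every finite extension of the fraction field of a tensor product of function fields of curves, however wild the extension is. In particular it includes immediate extensions of $\mathbb C_p$ of any transcendence degree (Example \ref{ex:many}).

\begin{thmx}[Theorem \ref{thm:main}]\label{B}
Let $K/F$ be potentially Abhyankar, of transcendence defect $m$. Then there are an Abhyankar function field $K_0\subseteq K^h$ over $F$ and elements $x_1,\dots,x_m$ of $K$, algebraically independent over $K_0$, such that $K^h/K_0$ is immediate and
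$$K^h=K_0(x_1,\dots,x_m)^h.$$
Moreover, $K$ is inertially generated over $F$.
\end{thmx}

In the immediate case the proof gives local uniformization as well.

\begin{corx}[Corollary \ref{cor:disc}]\label{C}
Let $K/F$ be immediate and potentially Abhyankar. Then $K$ is henselian rational, and $K^\circ$ is a filtered union of localizations of smooth $F^\circ$-algebras. For any variety with function field $K$, the corresponding point of its Berkovich space has a basis of neighbourhoods isomorphic to open polydiscs.
\end{corx}

The proof has three steps. First, the two copies of $L$ in $L\otimes_FL$ have the same graded reduction. The descent datum on $K\otimes_FL$ therefore reduces to an action of a group, and this group is connected and unipotent. This gives Proposition \ref{A}. Second, when $K$ is potentially Abhyankar, the stability theorem shows that the completion of $K\otimes_FL$ is a Tate algebra. Third, the fact that its coordinates generate $K$ can be certified by finitely many strict inequalities. These can be preserved while specializing coefficients from $L$ to $F$.

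The coalgebra used in the first step is Sweedler's coring \cite{Swe}, and the group plays the part of a binding group in model theory. Proposition \ref{A} is a graded form of Rosenlicht's theorem that homogeneous spaces of split unipotent groups are affine spaces \cite{Ros}. Passing to a maximally complete base is a standard device in the theory of stably dominated types \cite{HHM}.

\begin{rmk}
The hypothesis of Theorem \ref{B} is a real restriction. It forces $\widetilde K/\widetilde F$ and $|K^\times|/|F^\times|$ to be finitely generated. Proposition \ref{A} holds without it, but the second step does not, and we make no claim about the problem for the remaining valuations.
\end{rmk}

\subsection{Linear overview}
\begin{itemize}
\item In Section \ref{sec:prel} we fix conventions on graded reductions, state the results that we quote, and prove a specialization lemma and a form of Newton's lemma.
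\item In Section \ref{sec:group} we construct the unipotent group action and prove Proposition \ref{A}.
\item Section \ref{sec:main} is about potentially Abhyankar fields.
\begin{itemize}
\item In Subsection \ref{sub:examples} we give closure properties and examples.
\item In Subsection \ref{sub:tate} we identify the completed base change with a Tate algebra.
\item In Subsection \ref{sub:descent} we prove Theorem \ref{B} and Corollary \ref{C}.
\end{itemize}
\end{itemize}

\section{Preliminaries}\label{sec:prel}

All norms are real-valued and non-archimedean, and unadorned tensor products are over $F$. We put $k=\widetilde F$ and $\Gamma=|F^\times|$. We fix an immediate spherically complete extension $L$ of $F$. Such an extension exists and is algebraically closed \cite{Kap}. As our valuations have rank one, a valued field is dense in its henselization.

\subsection{Graded reductions and tensor norms}\label{sub:gr}

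We use a variant of the graded reduction of \cite{Tem04}. For a normed $F$-vector space $V$, let $\operatorname{Gr}V=\bigoplus_{r>0}V_{\le r}/V_{<r}$. Since $k^\times$ is divisible, we can fix a graded $k$-algebra isomorphism $\operatorname{Gr}F\cong k[\Gamma]$. Using the augmentation $k[\Gamma]\to k$, we set
$$\gr V=\operatorname{Gr}V\otimes_{k[\Gamma]}k.$$
This is a $k$-vector space graded by $\Lambda=\mathbb R_{>0}/\Gamma$, and $\gr F=\gr L=k$. A non-zero $v\in V$ has a non-zero homogeneous \textit{leading term} $\bar v$, and every non-zero homogeneous element is a leading term. If $|v|=|w|$, then $\bar v=\bar w$ if and only if $|v-w|<|v|$. Maps of norm at most one induce maps on graded reductions, and isometries induce injections.

The group $\Lambda$ is torsion-free because $\Gamma$ is divisible. Hence $\gr R$ is a domain whenever $R$ is an $F$-algebra with a multiplicative norm. For a valued field $K$ over $F$, all non-zero homogeneous elements of $\gr K$ are units, and
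$$\trdeg_k\gr K=\trdeg_k\widetilde K+\dim_{\mathbb Q}\big((|K^\times|/\Gamma)\otimes\mathbb Q\big).$$
An extension of valued fields over $F$ is immediate if and only if it induces an isomorphism on $\gr$.

A tensor product of normed spaces always has the tensor norm, which is the infimum of $\max_i|v_i||w_i|$ over all expressions $\sum_iv_i\otimes w_i$ of a given element. We use the following facts. For the first two, see \cite[Chapters 4 and 5]{vR} or \cite[\S 17]{Sch}.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} Over a complete field, the tensor norm is a norm, $|v\otimes w|=|v||w|$, and a tensor product of isometries is an isometry.
\item\label{N2} In a normed $L$-vector space, the distance to a finite-dimensional subspace is attained. Thus a finite-dimensional normed $L$-vector space has an orthogonal basis adapted to any given flag, and for all normed $L$-vector spaces $M$ and $N$ we have
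$$\gr(M\otimes_LN)=\gr M\otimes_k\gr N.$$
\item\label{N3} The tensor norm on the tensor product of two valued fields over the algebraically closed field $F$ is multiplicative (\cite[\S 3]{Poi}, \cite{BY}).
\end{enumerate}

\subsection{Results on valued fields}

We also use the following theorems.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} For an Abhyankar function field, the extension of residue fields and the quotient of value groups are finitely generated \cite[Chapter VI, \S10.3]{Bou}.
\item\label{V2} An Abhyankar function field $M$ over an algebraically closed valued field is defectless \cite{Kuh10}. In particular, if $M'/M$ is finite and immediate, then $M'^h=M^h$.
\item\label{V3} The theory of algebraically closed non-trivially valued fields is model complete \cite{Rob}.
\end{enumerate}

\begin{lem}[Specialization]\label{lem:spec}
Let $V_1,\dots,V_s$ be normed $F$-vector spaces, and let $z_j\in V_j\otimes L$ satisfy $|z_j|<\epsilon_j$ for real numbers $\epsilon_j$. For every sufficiently large finitely generated $F$-subalgebra $R\subseteq L$, there is an $F$-algebra map $\sigma:R\to F$ such that $|(\id\otimes\sigma)(z_j)|<\epsilon_j$ for all $j$.
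\end{lem}
\begin{proof}
Write $z_j=\sum_iv_{ij}\otimes\lambda_{ij}$ with $|v_{ij}||\lambda_{ij}|<\epsilon_j$, and suppose that $R$ contains all $\lambda_{ij}$. Since $L/F$ is immediate, there are $a_{ij}\in F$ with $|a_{ij}|=|\lambda_{ij}|$. The existence of an $F$-algebra map $\sigma$ out of $R$ with $|\sigma(\lambda_{ij})|=|a_{ij}|$ is an existential sentence with parameters in $F$. It holds in $L$, so by \ref{V3} it holds in $F$.
\end{proof}

The next lemma is a standard form of Newton's method, often attributed to Tougeron. We write $D\Psi$ for the Jacobian matrix of a tuple of polynomials $\Psi$.

\begin{lem}\label{lem:newton}
Let $(S,\mathfrak n)$ be a henselian pair and $\delta\in S$ a non-zero-divisor. Let $\Psi\in S[Y_1,\dots,Y_N]^{\oplus N}$ and $P\in S^{\oplus N}$. Suppose that $\det D\Psi(P)\in\delta S^\times$ and $\Psi(P)\in\delta^2\mathfrak n^{\oplus N}$. Then $\Psi$ has exactly one zero in $P+\delta\mathfrak n^{\oplus N}$.
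\end{lem}
\begin{proof}
Let $J=D\Psi(P)$, let $J'$ be a matrix over $S$ with $JJ'=J'J=\delta$, and write $\Psi(P)=\delta^2e$. Taylor expansion gives
$$\Psi(P+\delta W)=\delta J\big(W+J'e+J'Q(W)\big),$$
where $Q$ only has terms of degree at least two. The matrix $\delta J$ is injective, and by Hensel's lemma the expression in parentheses has exactly one zero in $\mathfrak n^{\oplus N}$.
\end{proof}

\section{Base change to the spherical completion}\label{sec:group}

For a normed $F$-vector space $V$, we write
$$\omega(V)=\gr(V\otimes L).$$
By \ref{N1} and \ref{N2}, this contains $\gr V$, it is the filtered union of the $\omega(V')$ for $V'\subseteq V$ finite-dimensional, and $\dim_k\omega(V')=\dim_FV'$. In this section we describe $\omega(K)$ for a valued field $K$.

\subsection{A unipotent group action}

Let $H=\omega(L)=\gr(L\otimes L)$. By \ref{N3} it is a graded domain over $k$. We regard $L\otimes L$ as an $L$-vector space through its first factor. The natural bijection
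$$(V\otimes L)\otimes_L(L\otimes L)\to V\otimes L\otimes L$$
is an isometry, so \ref{N2} gives $\gr(V\otimes L\otimes L)=\omega(V)\otimes_kH$. Therefore the isometry
$$\iota:V\otimes L\to V\otimes L\otimes L,\qquad v\otimes a\mapsto v\otimes1\otimes a$$
induces a graded $k$-linear map
$$\rho_V:\omega(V)\to\omega(V)\otimes_kH.$$
It is natural in $V$, and it is a ring map when $V$ is a normed algebra. Multiplication $L\otimes L\to L$ induces a ring map $\varepsilon:H\to k$.

\begin{lem}\label{lem:coaction}
The maps $\rho_L$ and $\varepsilon$ make $H$ a commutative bialgebra, and $\rho_V$ makes $\omega(V)$ a comodule over $H$. Moreover,
\begin{enumerate}[label=(\roman*)]
\item the subspace of invariants $\{a\in\omega(V):\rho_V(a)=a\otimes1\}$ is $\gr V$,
\item if $V$ is finite-dimensional, then $\omega(V)$ has a homogeneous basis in which the matrix of $\rho_V$ is unitriangular.
\end{enumerate}
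\end{lem}
\begin{proof}
Applying \ref{N2} twice identifies $\gr(V\otimes L\otimes L\otimes L)$ with $\omega(V)\otimes_kH\otimes_kH$. Under this identification, both $(\rho_V\otimes\id)\rho_V$ and $(\id\otimes\rho_L)\rho_V$ are induced by $v\otimes a\mapsto v\otimes1\otimes1\otimes a$. Multiplying the last two factors is a retraction of $\iota$, so $(\id\otimes\varepsilon)\rho_V=\id$. For $V=L$, multiplying the first two factors is also a retraction, so $(\varepsilon\otimes\id)\rho_L=\id$. This proves the first sentence.

(i) The invariants form a graded subspace that contains $\gr V$. Suppose that the leading term of $z\in V\otimes L$ is invariant, which means that $|\iota(z)-z\otimes1|<|z|$. We apply Lemma \ref{lem:spec} to the normed space $V\otimes L$ and this element, with $R$ so large that $z\in V\otimes R$. The resulting specialization sends $\iota(z)$ to $v\otimes1$, where $v=(\id\otimes\sigma)(z)\in V$, and it sends $z\otimes1$ to $z$. Hence $|v\otimes1-z|<|z|$, and $\bar z=\bar v$ lies in $\gr V$.

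(ii) Let $v_1,\dots,v_N$ be a basis of $V$, and let $V_i$ be the span of $v_1,\dots,v_i$. By \ref{N2}, $V\otimes L$ has an orthogonal basis with $e_i\in v_i\otimes1+V_{i-1}\otimes L$. The element $\iota(e_i)-e_i\otimes1$ lies in $V_{i-1}\otimes L\otimes L$ and has norm at most $|e_i|$. Therefore $\rho_V(\bar e_i)-\bar e_i\otimes1$ lies in $\omega(V_{i-1})\otimes_kH$.
\end{proof}

For $V$ finite-dimensional, let $H_V\subseteq H$ be the subalgebra generated by the entries of the matrix in (ii), and let $U_V=\Spec H_V$. This is a closed submonoid of the unitriangular group, hence a closed subgroup. It is smooth and connected, because $H$ is a domain and $k$ is algebraically closed.

The degrees of the $\bar e_i$ generate a free abelian subgroup of $\Lambda$. Let $T$ be the torus with this character group, acting diagonally on $\omega(V)$. The matrix entries are homogeneous, so $T$ normalizes $U_V$, and conjugation by $T$ corresponds to the grading of $H_V$.

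\begin{lem}\label{lem:chain}
There is a chain $U_V=U_0\supset U_1\supset\dots\supset U_s=1$ of smooth connected subgroups, normalized by $U_V$ and by $T$, such that $U_i/U_{i+1}\cong\Ga$. Conjugation by $U_V$ is trivial on each quotient, and a coordinate on each quotient is homogeneous.
\end{lem}
\begin{proof}
The unitriangular group has a chain of normal subgroups with one-dimensional quotients that is stable under the diagonal torus. Intersect it with $U_V$, take reduced identity components, and delete repetitions. The quotients are smooth connected unipotent groups of dimension one, hence isomorphic to $\Ga$. An automorphism of $\Ga$ over $k$ is a scalar. Thus the smooth groups $U_V$ and $T$ act on each quotient through a character, and $U_V$ has no non-trivial characters.
\end{proof}

\subsection{The graded reduction of the base change}

Let $K$ be any valued field over $F$. We put $E=\gr K$ and $A=\omega(K)$. By \ref{N3}, $A$ is a domain. For a finite-dimensional $F$-subspace $V\subseteq K$, let $A_V\subseteq A$ be the $E$-subalgebra generated by $\omega(V)$. The group $U_V$ acts rationally on $A_V$, and by Lemma \ref{lem:coaction} its ring of invariants is $E$.

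\begin{lem}\label{lem:unit}
Every non-zero graded $U_V$-stable $k$-subspace of $A_V$ contains a homogeneous unit of $E$.
\end{lem}
\begin{proof}
A non-zero rational representation of a unipotent group has non-zero invariants. Here the invariants form a graded subspace of $E$, and non-zero homogeneous elements of $E$ are units.
\end{proof}

We recall the slice theorem for $\Ga$-actions, which holds in every characteristic (\cite[Chapter I, \S1]{Miy}, \cite[\S2]{CML}). Let $\Ga$ act non-trivially on a domain $R$, with coaction $R\to R[\tau]$. Define the $\tau$-degree and the leading coefficient of an element of $R$ to be those of its image in $R[\tau]$. Then leading coefficients are invariant, and if $u$ has minimal positive $\tau$-degree and leading coefficient $c$, then
$$R[c^{-1}]=R^{\Ga}[c^{-1}][u],$$
where $u$ is transcendental over $R^{\Ga}$.

\begin{prop}\label{prop:poly}
Each $A_V$ is a polynomial ring over $E$ in finitely many homogeneous variables, and $A$ is the filtered union of the $A_V$. If $\Frac A$ is finitely generated over $k$, then $A=A_V$ for some $V$.
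\end{prop}
\begin{proof}
Take a chain as in Lemma \ref{lem:chain}, and let $A_i\subseteq A_V$ be the ring of $U_i$-invariants. These rings are graded and $U_V$-stable, with $A_0=E$ and $A_s=A_V$. The group $U_i/U_{i+1}\cong\Ga$ acts on $A_{i+1}$ with invariants $A_i$. This action commutes with that of $U_V$, and its coaction is graded.

Suppose that $A_{i+1}\ne A_i$, and let $d$ be the minimal positive $\tau$-degree of an element of $A_{i+1}$. The elements of $\tau$-degree at most $d$ form a graded $U_V$-stable subspace. Taking the coefficient of $\tau^d$ is a non-zero, homogeneous, $U_V$-equivariant map from this subspace to $A_i$. By Lemma \ref{lem:unit}, its image contains a homogeneous unit. So there is a homogeneous element $u$ of $\tau$-degree $d$ whose leading coefficient is a unit. By the slice theorem, $A_{i+1}$ is the polynomial ring $A_i[u]$. Induction on $i$ proves the claim about $A_V$, and it is clear that $A$ is the union of the $A_V$.

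If $\Frac A$ is finitely generated, choose $V$ with $\Frac A_V=\Frac A$. Let $W\supseteq V$ be finite-dimensional, and consider
$$I=\{a\in A_V: a\cdot\omega(W)\subseteq A_V\}.$$
This is non-zero because $\omega(W)$ is a finite-dimensional subspace of $\Frac A_V$. It is graded and $U_W$-stable because $A_V$ and $\omega(W)$ are. By Lemma \ref{lem:unit} for $W$, it contains a unit of $E$. Hence $\omega(W)\subseteq A_V$ for all such $W$, and $A=A_V$.
\end{proof}

\section{Potentially Abhyankar fields}\label{sec:main}

\subsection{Definition and examples}\label{sub:examples}

The ring $\gr K_L$ is obtained from $\omega(K)$ by inverting the non-zero homogeneous elements. For a valued function field $K$, Abhyankar's inequality for $K_L/L$ therefore gives
\begin{equation}\label{eq:abh}
\trdeg_k\gr K\ \le\ \trdeg_k\omega(K)\ \le\ \trdeg_FK.
\end{equation}

\begin{defn}
A valued function field $K$ over $F$ is \textit{potentially Abhyankar} if $K_L/L$ is Abhyankar, that is, if $\trdeg_k\omega(K)=\trdeg_FK$.
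\end{defn}

\begin{prop}\label{prop:class}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Abhyankar function fields, and valued function fields of transcendence degree one, are potentially Abhyankar.
\item Subextensions and finite extensions of a potentially Abhyankar field are potentially Abhyankar.
\item If $K_1$ and $K_2$ are potentially Abhyankar, then so is $\Frac(K_1\otimes K_2)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The first claim follows from \eqref{eq:abh}. If $K\neq F$, then $\omega(K)$ is a domain of infinite dimension over the algebraically closed field $k$, so it has positive transcendence degree. This gives the second claim.

(ii) By \ref{N1}, an extension $K\subseteq K'$ induces an extension of valued fields $K_L\subseteq K'_L$, which is finite if $K'/K$ is. The transcendence defect is non-negative, additive in towers, and zero for finite extensions.

(iii) By \ref{N2} we have $\omega(K_1\otimes K_2)=\omega(K_1)\otimes_k\omega(K_2)$.
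\end{proof}

\begin{example}\label{ex:many}
On the affine line over $F=\mathbb C_p$ there are points of type 4 of every positive radius. Choose $n$ of them, with radii $r_1,\dots,r_n$ that are independent in $\Lambda$. They define immediate extensions $F(x_i)$ with $\inf_{a\in F}|x_i-a|=r_i$. Let $K$ be the fraction field of the tensor product of these fields. We check that $K/F$ is immediate.

Let $\theta_i\in L$ be a nearest point to $x_i$ in $F[x_i]\otimes L$, and let $u_i=x_i-\theta_i$. By Lemma \ref{lem:spec} we have $|u_i|=r_i$. Hence $\omega(F[x_1,\dots,x_n])=k[\bar u_1,\dots,\bar u_n]$, and its homogeneous elements are the scalar multiples of monomials. By Lemma \ref{lem:coaction} we have $\rho(\bar u_i)=\bar u_i\otimes1+1\otimes h_i$ with $h_i\neq0$. As $H$ is a domain, no non-constant monomial is invariant. Thus $\gr F[x_1,\dots,x_n]=k$, and $K/F$ is immediate.

It follows that every finite extension of $K$ is immediate over $F$ and potentially Abhyankar, of transcendence defect $n$.
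\end{example}

\subsection{The base change is a polydisc}\label{sub:tate}

From now on, $K/F$ is potentially Abhyankar of transcendence defect $m$. By \ref{V1} for $K_L/L$, the field $\Frac\omega(K)$ is finitely generated over $k$. By Proposition \ref{prop:poly} and a count of transcendence degrees, there are $u_1,\dots,u_m\in K\otimes L$ such that
\begin{equation}\label{eq:poly}
\omega(K)=E[\bar u_1,\dots,\bar u_m]
\end{equation}
is a polynomial ring over $E=\gr K$.

We construct $K_0$ in the usual way. The extension $\widetilde K/k$ and the torsion-free group $|K^\times|/\Gamma$ are finitely generated, since the same holds for $K_L$. Let $t$ be a tuple in $K$ consisting of lifts of a basis of $|K^\times|/\Gamma$ and lifts of a separating transcendence basis of $\widetilde K/k$. Then $F(t)$ is Abhyankar, it has the same value group as $K$, and $\widetilde K$ is a finite separable extension of its residue field. Lift the minimal polynomial of a primitive element of this extension to a monic polynomial over $F(t)^\circ$, and let $z\in K^h$ be the root that lifts the primitive element. We put
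$$K_0=F(t,z),\qquad K'=K(z)\subseteq K^h.$$
Then $K_0$ is Abhyankar and $\gr K_0=E$. Since $K$ is dense in $K'$, we have $\omega(K')=\omega(K)$. By \eqref{eq:abh} and Proposition \ref{prop:poly}, both applied to $K_0$, we have $\omega(K_0)=E$.

Let $B_0=K_0\otimes L$, and let $H_0$ be its completion. Every non-zero $b\in H_0$ satisfies $|b-a|<|a|$ for some $a\in K_0$, so $H_0$ is a field. For $r\in\mathbb R_{>0}^m$, we denote by $|\cdot|_r$ the Gauss norm of polyradius $r$ on polynomials in $X=(X_1,\dots,X_m)$. We denote by $H_0\{r^{-1}X\}$ the completion of $H_0[X]$ for this norm.

\begin{prop}\label{prop:tate}
Let $r_i=|u_i|$. Sending $X_i$ to $u_i$ defines an isometric isomorphism
$$H_0\{r^{-1}X\}\xrightarrow{\ \sim\ }K'\hot L.$$
Moreover, $K'/K_0$ is separable of transcendence degree $m$.
\end{prop}
\begin{proof}
The map is an isometry by \eqref{eq:poly}. Let $\mathcal T$ be its image and let $B=K'\hot L$. Then $\mathcal T$ is closed in $B$, and $\gr\mathcal T=\gr B=E[\bar u]$.

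Let $M=\Frac B_0[u]\subseteq K'_L$. This is an Abhyankar function field over $L$ with the same transcendence degree and the same graded reduction as $K'_L$. So $K'_L/M$ is finite and immediate, and \ref{V2} gives $K'_L\subseteq M^h$. In particular $K'_L/M$ is separable. Hence $du_1,\dots,du_m$ span $\Omega_{K'/K_0}\otimes_{K'}K'_L$. Since $K'/K_0$ has transcendence degree $m$, it is separable.

It also follows that $M$ is dense in $K'_L$. Suppose that $b\in K'\otimes L$ has distance $d>0$ from $\mathcal T$. Choose $P,Q\in B_0[u]$ with $|b-P/Q|<d$. We will divide $P$ by $Q$.

Write $Q=Q_0+Q_1$, where $Q_0$ is the sum of the terms of norm $|Q|$, so that $\eta=|Q_1|/|Q|<1$. Fix a monomial order, and let $u^\mu$ be the largest monomial of $Q_0$. Polynomial division gives $P=Q_0S_1+R_1$, where no monomial of $R_1$ is divisible by $u^\mu$. As all terms of $Q_0$ have the same norm, $|Q||S_1|$ and $|R_1|$ are at most $|P|$. The polynomial $P-QS_1-R_1$ then has norm at most $\eta|P|$. Repeating the division and passing to the limit, we obtain
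$$P=QS+R,\qquad S,R\in\mathcal T,$$
where no monomial of $R$ is divisible by $u^\mu$.

Now $|b-S|\ge d>|b-S-R/Q|$. Thus $R\neq0$, and $\bar R=\bar Q\cdot\overline{b-S}$ in $\gr B=E[\bar u]$. The largest monomial of the right-hand side is divisible by $\bar u^\mu$, while no monomial of $\bar R$ is. This contradiction shows that $K'\otimes L\subseteq\mathcal T$, so $B=\mathcal T$.
\end{proof}

\subsection{Descent of coordinates}\label{sub:descent}

The coordinates $u_i$ have coefficients in $L$. We now replace them by elements of $K$. For $x=(x_1,\dots,x_m)$ in $K$ with $|x_i|<1$, algebraically independent over $K_0$, we write $K_0^\circ[x]^h$ for the henselization of $K_0^\circ[x]$ at the maximal ideal generated by $x$ and the maximal ideal of $K_0^\circ$. It is a subring of $(K^h)^\circ$, contained in $K_0(x)^h$.

\begin{prop}\label{prop:descent}
For every finite subset $Z\subseteq(K')^\circ$ there is a transcendence basis $x=(x_1,\dots,x_m)$ of $K'/K_0$, with $x_i\in K$ and $|x_i|<1$, such that $K_0^\circ[x]^h$ contains $Z$ and its fraction field contains $K'$.
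\end{prop}
\begin{proof}
\textbf{A square system of equations.} Since $K'/K_0$ is immediate, we may subtract elements of $K_0^\circ$ and assume that all elements of $Z$ have norm less than one. Choose a tuple $y=(y_1,\dots,y_N)$ in $K'$ with $|y_j|<1$ that contains $Z$ and generates the field $K'$ over $K_0$. We take it so large that $u_i=\ell_i(y)$ for linear forms $\ell_i$ over $L$ which only involve those $y_j$ that lie in $K$. After multiplying the $u_i$ by scalars, the coefficients of the $\ell_i$ have norm less than one. We let $r_i=|u_i|$.

Since $K'/K_0$ is separable, there are $f_1,\dots,f_{N-m}\in K_0^\circ[Y_1,\dots,Y_N]$ that vanish at $y$ and have independent differentials at $y$. Consider the $N$-tuple of polynomials
$$\Phi=(f_1,\dots,f_{N-m},\ell_1,\dots,\ell_m).$$
Its coefficients lie in $B_0$ and have norm at most one, and $\Phi(y)=(0,u)$.

We claim that $\Delta=\det D\Phi(y)$ is a unit of $B=K'\hot L$. Let $b_1,\dots,b_m$ be a basis of the kernel of $Df(y)$ over $K'$. Then $\Delta$ equals $\det(\ell_i(b_j))$ up to a factor in $(K')^\times$. By Proposition \ref{prop:tate}, $B$ has $H_0$-linear derivations $\partial_a$ with $\partial_au_i=\delta_{ai}$. Differentiating $f(y)=0$ shows that the vector $\partial_ay$ is a $B$-linear combination of the $b_j$. Differentiating $\ell(y)=u$ gives $\ell_i(\partial_ay)=\delta_{ai}$. So the matrix $(\ell_i(b_j))$ is invertible over $B$, which proves the claim.

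It follows that $\bar\Delta$ is a unit of $E[\bar u]$, and hence lies in $E=\gr K_0$. So there is $\delta\in K_0$ with $|\Delta-\delta|<|\delta|\le1$.

\textbf{An approximate inverse.} We give tuples the maximum norm. By Proposition \ref{prop:tate} there is $P\in B_0[X]^{\oplus N}$ with
\begin{equation}\label{eq:approx}
|P(u)-y|<|\delta|^2.
\end{equation}
Then $|P(u)|<1$. Since the coefficients of $\Phi$ have norm at most one, we also have $|\Phi(P(u))-(0,u)|<|\delta|^2$ and $|\det D\Phi(P(u))-\delta|<|\delta|$. Evaluation at $u$ is an isometry, so these are inequalities between Gauss norms of polynomials:
\begin{equation}\label{eq:gauss}
|P|_r<1,\qquad|\Phi(P)-(0,X)|_r<|\delta|^2,\qquad|\det D\Phi(P)-\delta|_r<|\delta|.
\end{equation}
The Gauss norm of a polynomial is continuous in $r$, and $\Gamma$ is dense in $\mathbb R_{>0}$. So there are $c_i\in F$ with $|u_i|<|c_i|<1$ such that \eqref{eq:gauss} still holds with $r$ replaced by $r'=(|c_1|,\dots,|c_m|)$.

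\textbf{Specialization.} The norm $|\cdot|_{r'}$ on $B_0[X]=K_0[X]\otimes L$ is the tensor norm obtained from $|\cdot|_{r'}$ on $K_0[X]$. We can therefore apply Lemma \ref{lem:spec} simultaneously to \eqref{eq:approx}, to \eqref{eq:gauss} for $r'$, to the inequalities $|u_i|<|c_i|$, and to the bounds on the coefficients of $\ell$. We take $R$ large enough that $\ell$ and $P$ are defined over $K_0\otimes R$.

Let $\ell'$, $\Phi'=(f,\ell')$, $P'$ and $u'$ be the images of $\ell$, $\Phi$, $P$ and $u$. Specialization is a ring map, so it commutes with substitution and with taking Jacobian determinants. Thus $u'=\ell'(y)$ is a tuple in $K$, the polynomials $\Phi'$ have coefficients in $K_0^\circ$, and
\begin{equation}\label{eq:point}
\Phi'(y)=(0,u'),\qquad|u'_i|<|c_i|,\qquad|P'(u')-y|<|\delta|^2.
\end{equation}
In $K_0[X]$ we have
\begin{equation}\label{eq:gauss2}
|P'|_{r'}<1,\qquad|\Phi'(P')-(0,X)|_{r'}<|\delta|^2,\qquad|\det D\Phi'(P')-\delta|_{r'}<|\delta|.
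\end{equation}

\textbf{Inverting the system.} Let $S$ be the henselization of $K_0^\circ[X_1/c_1,\dots,X_m/c_m]$ at the origin of its special fibre, and let $\mathfrak n$ be its maximal ideal. By \eqref{eq:gauss2} and Lemma \ref{lem:newton}, there is a tuple $\Upsilon\in P'+\delta\mathfrak n^{\oplus N}$ with $\Phi'(\Upsilon)=(0,X)$.

Put $x_i=u'_i/c_i$. As $|x_i|<1$, sending $X$ to $u'$ defines a local map $S\to(K^h)^\circ$. The image of $\Upsilon$ is a solution of $\Phi'(Y)=(0,u')$ at distance less than $|\delta|$ from $P'(u')$. By \eqref{eq:point}, so is $y$. The uniqueness in Lemma \ref{lem:newton}, applied to the ring $(K^h)^\circ$, shows that the image of $\Upsilon$ is $y$.

In particular $K'=K_0(y)$ is algebraic over $K_0(x)$, so $x$ is a transcendence basis of $K'/K_0$. The ring $S$ is thereby identified with $K_0^\circ[x]^h$, and it contains all $y_j$.
\end{proof}

\begin{thm}\label{thm:main}
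Let $K/F$ be potentially Abhyankar, of transcendence defect $m$. Then there are an Abhyankar function field $K_0\subseteq K^h$ over $F$ and elements $x_1,\dots,x_m$ of $K$, algebraically independent over $K_0$, such that $K^h/K_0$ is immediate and $K^h=K_0(x)^h$. Moreover, $K$ is inertially generated over $F$.
\end{thm}
\begin{proof}
Take $K_0=F(t,z)$ as in Subsection \ref{sub:tate} and $x$ as in Proposition \ref{prop:descent}. Then $K_0(x)\subseteq K'\subseteq K_0(x)^h$, so $K^h=K'^h=K_0(x)^h$. The tuple $(t,x)$ is a transcendence basis of $K/F$, and $K^h=F(t,x)^h(z)$. This is an unramified extension of $F(t,x)^h$, since $z$ is a root of a monic integral polynomial with separable reduction.
\end{proof}

\begin{cor}\label{cor:disc}
Let $K/F$ be immediate and potentially Abhyankar. Then
\begin{enumerate}[label=(\roman*)]
\item $K$ is henselian rational over $F$,
\item $K^\circ$ is a filtered union of localizations of smooth $F^\circ$-algebras,
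\item if $\mathcal X$ is a variety over $F$ with function field $K$, then the point $\xi\in\mathcal X^{\mathrm{an}}$ defined by the absolute value of $K$ has a basis of open neighbourhoods isomorphic to the open unit polydisc.
\end{enumerate}
\end{cor}
\begin{proof}
Here $K_0=F$ and $K'=K$, so (i) is a special case of Theorem \ref{thm:main}.

(ii) Let $Z\subseteq K^\circ$ be finite, and take $x$ as in Proposition \ref{prop:descent}. Let $S_0$ be the local ring of $F^\circ[x]$ at the centre of the valuation. It is a normal domain, and $K$ is a finite extension of $\Frac S_0$ inside $\Frac S_0^h$. By the description of the henselization of a normal local domain in terms of its decomposition group \cite[Chapter X]{Ray}, the ring $K\cap S_0^h$ is a localization of an \'etale $S_0$-algebra. It contains $Z$ and is dominated by $K^\circ$. Every local ring of essentially finite type over $F^\circ$ that is dominated by $K^\circ$ is therefore contained in one of these rings, so they form a filtered system with union $K^\circ$.

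(iii) Every neighbourhood of $\xi$ contains one of the form
$$\{\zeta\in(\Spec R)^{\mathrm{an}}:|g(\zeta)|<1\text{ for all }g\in Z\},$$
where $\Spec R\subseteq\mathcal X$ is a dense affine open and $Z\subseteq R$ is finite. We run the proof of Proposition \ref{prop:descent} for this $Z$. After enlarging $y$ at the start of that proof, we may assume that $\mathcal X'=\Spec F[y]$ is a principal open subset of $\Spec R$.

The unit ball of the Tate algebra $\mathcal A=F\{r'^{-1}X\}$ is henselian along the ideal of elements of norm less than one. By \eqref{eq:gauss2} and Lemma \ref{lem:newton}, there is a tuple $\Upsilon$ in $\mathcal A$ with $\Phi'(\Upsilon)=(0,X)$ and $|\Upsilon-P'|<|\delta|$. Thus $|\Upsilon|<1$, and $\det D\Phi'(\Upsilon)$ is a unit. As before, evaluation at $u'$ in the completion of $K$ sends $\Upsilon$ to $y$.

The kernel of $F[Y]\to\mathcal A$, $Y\mapsto\Upsilon$, is therefore a prime ideal that contains $(f)$ and is contained in the ideal of $y$. The latter is a minimal prime over $(f)$ by the Jacobian condition, so the two ideals agree. Hence $\Upsilon$ defines a map $s:D\to(\mathcal X')^{\mathrm{an}}$, where $D$ is the open polydisc $\{|X_i|<|c_i|\}$. It is a section over $D$ of the map $u':\mathcal X'\to\mathbb A^m$, and $u'$ is \'etale along the image of $s$. So $s$ is an open immersion. Its image contains $\xi$ since $\Upsilon(u')=y$, and lies in the given neighbourhood since $|\Upsilon|<1$.
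\end{proof}

\end{document}
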